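# Cartier integration of infinitesimal 2-braidings to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kemp integrated strict, totally symmetric, coherent infinitesimal 2-braidings to second order. He later reduced integration to all orders to a conjecture on the Drinfeld–Kohno 2-algebra. We prove that conjecture. We then prove an integration theorem that assumes neither strictness nor total symmetry: a first-order deformation with symmetric infinitesimal 2-braiding extends to all orders if and only if one explicit second-order obstruction vanishes. The theorem holds for every Drinfeld associator over every field of characteristic zero.

## 1. Introduction

Let $\mathbb K$ be a field of characteristic $0$. Let $(\mathbf C,\otimes,\mathbf 1,\gamma)$ be a symmetric strict monoidal *cochain 2-category*, meaning that it is enriched in complexes of $\mathbb K$-vector spaces concentrated in degrees $-1,0$.

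An *infinitesimal 2-braiding* is a pseudonatural endomorphism $t$ of $\otimes$. It has components $t_{U,V}$ of degree $0$ and homotopy components $t_{f\boxtimes g}$ of degree $-1$. Put
$$S_{U,V,W}=t_{\gamma_{U,V}\boxtimes 1_W},\qquad \mathcal L_{U,V,W}=t_{t_{U,V}\boxtimes 1_W}.$$
We use Drinfeld's superscript notation, recalled in §2. Call $t$ *symmetric* if $t=t^{2,1}$. Following [CM, K1], a symmetric $t$ is

- *strict* if $t^{12,3}=t^{1,3}+t^{2,3}$;
- *totally symmetric* if $S=0$;
- *coherent* if $\mathcal L^{1,2,3}+\mathcal L^{2,3,1}+\mathcal L^{1,3,2}=0$.

The integration problem [KLS] asks for a braided monoidal structure on $\mathbf C[[h]]$ with braiding $\gamma(1+\frac h2t+\cdots)$. Such a structure consists of an associator $\alpha$, a braiding $\sigma$, a pentagonator $\Pi$ and two hexagonators, subject to five polytope axioms. For ordinary linear categories the problem was solved by Drinfeld [D] and Cartier [C].

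### Previous results

For strict, totally symmetric, coherent $t$, the following was known.

- Kemp [K1] solved the problem modulo $h^3$. He also showed that coherence is necessary for his particular second-order ansatz.
- In [K2] he constructed hexagonators to all orders for the KZ associator over $\mathbb C$. He verified one of the five axioms, the Breen polytope.
- In [K3] he constructed a candidate pentagonator. The other four axioms were left conditional on his "fundamental conjecture" that the Drinfeld–Kohno 2-algebra has trivial cohomology, that is, injective differential.

For derived stacks, [CPTVV] obtains $E_2$-monoidal deformations from formality. Its input is a full 2-shifted Poisson structure, rather than an infinitesimal 2-braiding on an arbitrary $\mathbf C$.

### New results

By a *first-order deformation* $(t,l,r)$ we mean a braided monoidal structure on $\mathbf C[h]/(h^2)$ with product $\otimes$, with
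$$\alpha=1,\qquad \Pi=0,\qquad \sigma=\gamma(1+\tfrac h2t),$$
and with left and right hexagonators $\frac h2\gamma l$ and $\frac h2\gamma r$. As in Cartier's theorem, we require $t$ to be symmetric. We also require $t,l,r$ to be *normalised*: they vanish when the unit is inserted in any slot. The setting of [K1, K2, K3] is the case $l=r=0$.

Define
$$\mu=\tfrac12(r+l^{3,1,2}),\qquad L=\mathcal L-[t^{1,2},\mu],\qquad \mathrm{Ob}=\sum_{\pi\in\mathfrak S_3}L^{\pi(1),\pi(2),\pi(3)}.$$

**Theorem A.** *For a first-order deformation $(t,l,r)$ the following are equivalent. All extensions keep the functor $\otimes$ fixed.*

1. *It extends to a braided monoidal structure on $\mathbf C[h]/(h^3)$.*
2. $\mathrm{Ob}=0$.
3. *For every Drinfeld associator $\Phi$ over $\mathbb K$, it extends to a braided monoidal structure on $\mathbf C[[h]]$ with $\alpha=\Phi(ht^{1,2},ht^{2,3})$ and $\sigma=\gamma e^{ht/2}$.*

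**Theorem B (Kemp's conjecture).** *For every $n$, the Drinfeld–Kohno 2-algebra on $n$ strands has injective differential. So does its Lie version.*

**Corollary C.**

1. *If $t$ is strict and totally symmetric, then $(t,0,0)$ extends to all orders if and only if $t$ is coherent.*
2. *Every strict, symmetric, coherent $t$ integrates to all orders, even if it is not totally symmetric.*
3. *The infinitesimal 2-braiding induced by a 2-shifted Poisson structure on an $L_\infty$-algebra [K4] integrates to all orders.*
4. *Suppose $t=\partial T$, with $T=T^{2,1}$ and $T^{12,3}=T^{1,3}+T^{2,3}$. Then $t$ integrates to all orders, and the result has the symmetric syllepsis*
$$\Sigma=\gamma\,h\sum_{k\ge0}\frac{(ht/2)^{2k}}{(2k+1)!}\,T.$$

The syllepsis in (4) was proposed in [K1] and checked there through third order. Example 6.1 shows that $\mathrm{Ob}$ can be nonzero.

The proof uses Koszul duality to build algebras in which every structure 2-cell is the difference of lifts of its source and target. All axioms then become telescoping sums. This step is in the spirit of the Koszul PBW theorem of [BG]. The non-strict case is reduced to the strict one by passing to lists of objects, as in Mac Lane's strictification.

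## 2. Conventions

### 2.1. Endomorphism 2-algebras

A *2-algebra* is a unital dg algebra concentrated in degrees $-1,0$. In particular $(\partial x)y=x\,\partial y$ for $x,y$ of degree $-1$.

For a morphism $f=f_1\boxtimes\cdots\boxtimes f_n:X\to X'$ between $n$-tuples of objects, write $\bar f=f_1\otimes\cdots\otimes f_n$. A pseudonatural endomorphism $\xi$ of the $n$-fold tensor product has components $\xi_X$ of degree $0$. It also has components $\xi_f$ of degree $-1$, linear in the degree $0$ morphism $f$. They satisfy
$$\partial\xi_f=\bar f\xi_X-\xi_{X'}\bar f,\qquad \xi_{\partial q}=\bar q\,\xi_X-\xi_{X'}\bar q,\qquad \xi_{f'f}=\xi_{f'}\bar f+\bar f'\xi_f, \tag{2.1}$$
where $q$ has degree $-1$. These $\xi$ form an algebra $E_n^0$, with
$$(\xi\eta)_X=\xi_X\eta_X,\qquad(\xi\eta)_f=\xi_f\eta_X+\xi_{X'}\eta_f. \tag{2.2}$$

Let $E_n^{-1}$ be the space of all families $x=(x_X)$ of degree $-1$ endomorphisms of $X_1\otimes\cdots\otimes X_n$. Put
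$$(\partial x)_X=\partial(x_X),\qquad(\partial x)_f=\bar f x_X-x_{X'}\bar f. \tag{2.3}$$
Then $E_n=E_n(\mathbf C)$ is a 2-algebra. A modification $\xi\Rrightarrow\xi'$ is exactly an $x$ with $\partial x=\xi-\xi'$.

### 2.2. Superscripts

A *word* is a possibly empty sequence of distinct letters from $\{1,\dots,N\}$. For $u=a_1\cdots a_k$ put $X_u=X_{a_1}\otimes\cdots\otimes X_{a_k}$.

Let $u'$ be a rearrangement of $u$. We regard a morphism $X_u\to X_{u'}$ as an endomorphism of $X_{1\cdots N}$, by tensoring with identities and composing with the canonical symmetries. This respects composition, and it lets us omit $\gamma$ from formulas. We never omit $\gamma$ inside the argument of a homotopy component.

Let $w=(w_1,\dots,w_n)$ be disjoint words and $x\in E_n$. Evaluating $x$ at $(X_{w_1},\dots,X_{w_n})$ gives $x^w\in E_N$. These substitutions are homomorphisms of 2-algebras, and they compose in the obvious way. Elements involving disjoint sets of letters commute, by the interchange law [K1, §2.1].

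For every $t$ we have, in $E_3$,
$$\partial\mathcal L=[t^{1,2},t^{12,3}],\qquad \partial S=t^{12,3}-t^{21,3},\qquad S^{2,1,3}=-S. \tag{2.4}$$
On objects, the first two identities are instances of (2.1). Their homotopy components follow by applying $t_{(-)\boxtimes k}$ and (2.1) to
$$(f\otimes g)t-t(f\otimes g)=\partial t_{f\boxtimes g}\qquad\text{and}\qquad\gamma(f\otimes g)=(g\otimes f)\gamma.$$
The third identity follows from $\gamma\gamma=1$.

### 2.3. Braided monoidal structures

We use [K1, Definition 2.25]. Write $\sigma=\gamma R$ and omit symmetries. The data are invertible elements $\alpha\in E_3^0[[h]]$ and $R\in E_2^0[[h]]$, together with $\Pi,H_L,H_R$ of degree $-1$. Their boundaries must be, respectively,
$$\begin{aligned}
\mathsf P(\alpha)&=\alpha^{2,3,4}\alpha^{1,23,4}\alpha^{1,2,3}-\alpha^{1,2,34}\alpha^{12,3,4},\\
\mathsf H_L(\alpha,R)&=\alpha^{2,3,1}R^{1,23}\alpha-R^{1,3}\alpha^{2,1,3}R^{1,2},\\
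\mathsf H_R(\alpha,R)&=(\alpha^{3,1,2})^{-1}R^{12,3}\alpha^{-1}-R^{1,3}(\alpha^{1,3,2})^{-1}R^{2,3}.
\end{aligned}\tag{2.5}$$
The unit axioms are $\alpha^{1,\emptyset,2}=1$ and $\Pi^{1,\emptyset,2,3}=\Pi^{1,2,\emptyset,3}=0$.

The five polytope axioms are the associahedron, two tetrahedra, the hexahedron and the Breen polytope. Each equates two pastings with the same source path and the same target path. The vertices are bracketed words. The edges are instances of $\alpha^{\pm1}$ or $\sigma$, tensored with identities. Up to reversal and tensoring with identities, each face is one of the following:

- **(F1)** an instance of $\Pi$, $H_L$ or $H_R$, or the inverse $\Xi^{-1}=-\xi^{-1}\Xi\,\xi'^{-1}$ of such a cell $\Xi:\xi\Rrightarrow\xi'$;
- **(F2)** a homotopy component of $\alpha^{\pm1}$ or $\sigma$, with an edge in one slot and identities in the others;
- **(F3)** a zero 2-cell that cancels inverse edges or interchanges edges on disjoint subwords.

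The value of a pasting is the sum of its whiskered faces, and reversing a face changes its sign. For example, the Breen axiom is
$$\begin{aligned}
&H_L^{1,3,2}(\alpha^{1,3,2})^{-1}R^{2,3}\alpha+\alpha^{3,2,1}\big(R_{1\boxtimes\sigma}\,\alpha-R^{2,3}(\alpha^{2,3,1})^{-1}H_L\big)\\
&\qquad=R^{1,2}\alpha^{3,1,2}H_R\,\alpha-R_{\sigma\boxtimes1}-\alpha^{3,2,1}H_R^{2,1,3}\alpha^{2,1,3}R^{1,2}.
\end{aligned}\tag{2.6}$$

In the right tetrahedron as printed in [K1, K3], the cells $H_R^{1,23,4}$ and $H_R^{2,3,4}$ are reversed. This is a misprint, since the diagram only pastes when they are not. We use the standard axiom, which is the mirror image of the left tetrahedron.

## 3. The Drinfeld–Kohno 2-algebra

Let $V_n$ have basis $\tau_{ij}=\tau_{ji}$ for $1\le i<j\le n$, and let $F_n$ be its tensor algebra. Let $Q_n\subset V_n^{\otimes2}$ be spanned by the elements
$$q_{ij|k}=[\tau_{ij},\tau_{ik}+\tau_{jk}]$$
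and the *disjoint commutators* $[\tau_{ij},\tau_{kl}]$, where the indices are distinct. Apart from the evident symmetries, the only linear relations among these are $q_{ij|k}+q_{jk|i}+q_{ki|j}=0$.

Let $I_n$ be the ideal generated by $Q_n$, and put $U_n=F_n/I_n$. For disjoint words put $\tau_{u|v}=\sum_{a\in u,\,b\in v}\tau_{ab}$. If $a,b$ are letters of $u$, then
$$[\tau_{ab},\tau_{u|v}]=\sum_{d\in v}q_{ab|d}+\text{disjoint commutators}. \tag{3.1}$$
Hence the substitutions $\tau_{ij}^{\,w}=\tau_{w_i|w_j}$ map $I_n$ into $I_N$.

A *Drinfeld associator* $\Phi(x,y)$ is the exponential of a Lie series without linear term, such that the three expressions (2.5) vanish in $U_4[[h]]$ and $U_3[[h]]$ for $\alpha=\Phi(h\tau_{12},h\tau_{23})$ and $R=e^{h\tau_{12}/2}$. Associators exist over $\mathbb Q$ [D].

We use the following classical theorem [A, Ko, SY]. *The algebra $U_n$ is Koszul. Its quadratic dual is the cohomology algebra of the configuration space of $n$ ordered points in $\mathbb C$, with Hilbert series $\prod_{k=1}^{n-1}(1+kz)$.* We need two consequences.

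**(K1)** The dimension of $Z_n=(V_n\otimes Q_n)\cap(Q_n\otimes V_n)$ is the coefficient of $z^3$ in that series. This is the number of permutations of $n$ letters with $n-3$ cycles:
$$\dim Z_n=6\binom n4+2\binom n3\binom{n-3}2+15\binom n6.$$

**(K2)** The cobar construction $\Omega_n$ of the Koszul dual coalgebra resolves $U_n$ [LV, Theorem 3.4.6], so $H^{-1}(\Omega_n)=0$. As a graded algebra, $\Omega_n$ is free on $V_n$ in degree $0$, a copy $sQ_n$ of $Q_n$ in degree $-1$, a copy of $Z_n$ in degree $-2$, and generators of lower degree. We have $\partial(sq)=q$. The generator corresponding to $\sum v_iq_i=\sum q'_jv'_j\in Z_n$ has boundary $\pm\big(\sum v_i\,sq_i-\sum sq'_j\,v'_j\big)$.

### A basis of $Z_n$

We define three types of *basic triples* $(x,y,z)$ of elements of $V_n$.

**(i)** For each four-element subset, relabelled in increasing order as $1,2,3,4$, take the following six triples. The last column is used in Lemma 3.1.

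| $x$ | $y$ | $z$ | monomial |
|---|---|---|---|
| $\tau_{12}$ | $\tau_{13}+\tau_{23}$ | $\tau_{14}+\tau_{24}+\tau_{34}$ | $\tau_{12}\tau_{13}\tau_{14}$ |
| $\tau_{23}$ | $\tau_{12}+\tau_{13}$ | $\tau_{14}+\tau_{24}+\tau_{34}$ | $\tau_{23}\tau_{13}\tau_{14}$ |
| $\tau_{23}$ | $\tau_{24}+\tau_{34}$ | $\tau_{12}+\tau_{13}+\tau_{14}$ | $\tau_{23}\tau_{24}\tau_{14}$ |
| $\tau_{34}$ | $\tau_{23}+\tau_{24}$ | $\tau_{12}+\tau_{13}+\tau_{14}$ | $\tau_{34}\tau_{24}\tau_{14}$ |
| $\tau_{12}$ | $\tau_{34}$ | $\tau_{13}+\tau_{14}+\tau_{23}+\tau_{24}$ | $\tau_{12}\tau_{34}\tau_{14}$ |
| $\tau_{13}$ | $\tau_{24}$ | $\tau_{12}+\tau_{14}+\tau_{23}+\tau_{34}$ | $\tau_{13}\tau_{24}\tau_{14}$ |

**(ii)** For $i<j<k$ and a pair $\{a,b\}$ disjoint from them, take $(\tau_{ij},\tau_{ik}+\tau_{jk},\tau_{ab})$ and $(\tau_{jk},\tau_{ij}+\tau_{ik},\tau_{ab})$.

**(iii)** For each set of three disjoint pairs, take one triple $(\tau_{ij},\tau_{kl},\tau_{ab})$.

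By (3.1), the three pairwise commutators of a basic triple lie in $Q_n$. Hence
$$x\wedge y\wedge z:=\sum_{\rm cyc}x[y,z]=\sum_{\rm cyc}[y,z]x$$
lies in $Z_n$.

**Lemma 3.1.** *These elements form a basis of $Z_n$.*

*Proof.* By (K1) it suffices to prove independence. View a monomial as a graph with edges $ij$. The connected components of any monomial in $x\wedge y\wedge z$ recover the subsets that index the triple. So we may fix those subsets.

In type (i), each listed monomial occurs in the wedge of its own row and of no other row. In type (ii), the monomials $\tau_{ij}\tau_{ik}\tau_{ab}$ and $\tau_{jk}\tau_{ik}\tau_{ab}$ play the same role. In type (iii) there is a single nonzero element. ∎

**Proposition 3.2.** *Let $D$ be a 2-algebra, $\rho:F_n\to D^0$ an algebra map, and $\lambda:Q_n\to D^{-1}$ a linear map with $\partial\lambda=\rho|_{Q_n}$. Let $F_n$ act on $D^{-1}$ through $\rho$. Suppose that*
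$$[x,\lambda[y,z]]-[y,\lambda[x,z]]+[z,\lambda[x,y]]=0 \tag{3.2}$$
*for all basic triples. Then $\lambda$ extends uniquely to an $F_n$-bimodule map $\kappa:I_n\to D^{-1}$, and $\partial\kappa=\rho|_{I_n}$.*

*Proof.* Define a graded algebra map $\pi:\Omega_n\to D$ by $\rho$ on $V_n$, by $\lambda$ on $sQ_n$, and by zero on the other generators. By Lemma 3.1 and (3.2), it commutes with $\partial$ on generators, hence everywhere.

We have $I_n=\partial\Omega_n^{-1}$. Put $\kappa(\partial y)=\pi(y)$. If $\partial y=0$, then $y=\partial y'$ by (K2), so $\pi(y)=\partial\pi(y')=0$. Thus $\kappa$ is well defined, and it has the stated properties. It is unique because $Q_n$ generates $I_n$. ∎

The *Drinfeld–Kohno 2-algebra* $D_n$ has generators $\tau_{ij}$ in degree $0$ and $\ell_{ij|k}=\ell_{ji|k}$ in degree $-1$, with $\partial\ell_{ij|k}=q_{ij|k}$. Its relations are:

- generators with disjoint index sets commute;
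- $\ell_{ij|k}+\ell_{jk|i}+\ell_{ki|j}=0$;
- (3.2) holds for the triples of type (i), where $\lambda(q_{ij|k})=\ell_{ij|k}$ and $\lambda$ kills disjoint commutators.

The second relation leaves the generators $\mathcal L_{ijk}=\ell_{ij|k}$ and $\mathcal R_{ijk}=\ell_{jk|i}$ for $i<j<k$. In these terms the third consists of the six Cirio–Faria Martins relations listed in [K3, §1]. For example, the first row of the table gives
$$[\tau_{12},\mathcal L_{134}+\mathcal L_{234}]-[\tau_{13}+\tau_{23},\mathcal L_{124}]+[\tau_{14}+\tau_{24}+\tau_{34},\mathcal L_{123}]=0.$$
The Lie version is the dg Lie algebra concentrated in degrees $-1,0$ with the same presentation.

**Proof of Theorem B.** Let $J_n\subset I_n$ be the ideal generated by the disjoint commutators. The boundaries of the degree $-1$ relations lie in $J_n$; for (3.2) this is the Jacobi identity. Hence $D_n^0=F_n/J_n$.

Equation (3.2) holds in $D_n$ for types (ii) and (iii), because disjoint generators commute. So Proposition 3.2 gives $\kappa:I_n\to D_n^{-1}$. This map is surjective and kills $J_n$. If $\partial\kappa(a)=0$, then $a\in J_n$, and so $\kappa(a)=0$.

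For the Lie version, note that the quadratic dual of $U_n$ is graded commutative. Hence $\Omega_n$ is the enveloping algebra of a free graded Lie algebra on the same generators, with the same differential. By PBW this dg Lie algebra is a direct summand of the complex $\Omega_n$, so its $H^{-1}$ vanishes. The proof of Proposition 3.2 and the argument above now apply with Lie ideals in place of ideals. ∎

## 4. The strict, totally symmetric case

For a degree $0$ morphism $f:X_u\to X_{u'}$ and a word $v$ disjoint from $u$, put $\delta_v(f)=t_{f\boxtimes1_{X_v}}$. By (2.1), $\delta_v$ is a derivation for composition, and
$$\delta_v(\partial q)=[q,t^{u,v}] \tag{4.1}$$
for every degree $-1$ endomorphism $q$ of $X_u$.

If $t$ is strict and symmetric, then $t^{u,v}=\sum_{a\in u,\,b\in v}t^{a,b}$. The homotopy components of the strictness equation give
$$\delta_v(f\otimes1)=\delta_v(1\otimes f)=\delta_v(f),\qquad\delta_{vv'}=\delta_v+\delta_{v'}. \tag{4.2}$$

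**Lemma 4.1** (cf. [K1, Lemmas 5.21 and 5.23]). *Let $t$ be strict and totally symmetric. Then $\delta_v$ kills all symmetries $X_u\to X_{u'}$. If $a,b\in u$, and $t^{a,b}$ is viewed as an endomorphism of $X_u$, then*
$$\delta_v(t^{a,b})=\sum_{d\in v}\mathcal L^{a,b,d}. \tag{4.3}$$
*Moreover $\mathcal L=\mathcal L^{2,1,3}$, and $\mathcal L^{u,v,z}=\sum_{a\in u,\,b\in v,\,d\in z}\mathcal L^{a,b,d}$.*

*Proof.* A symmetry is a composite of maps $1\otimes\gamma\otimes1$. These are killed by $\delta_v$, by (4.2) and $S=0$. The endomorphism $t^{a,b}$ is conjugate by a symmetry to $t_{X_a,X_b}\otimes1$, so (4.2) gives (4.3). For the last two claims, apply (4.3) to $t^{1,2}=t^{2,1}$ and to $t^{u,v}=\sum t^{a,b}$. ∎

For the rest of this section, $t$ is strict, totally symmetric and coherent. Define $\rho:F_n\to E_n^0$ by $\rho(\tau_{ij})=t^{i,j}$. It commutes with substitutions.

**Lemma 4.2.** *There are unique bimodule maps $\kappa:I_n\to E_n^{-1}$ that send $q_{ij|k}$ to $\mathcal L^{i,j,k}$ and kill disjoint commutators. They satisfy $\partial\kappa=\rho$ and commute with substitutions.*

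*Proof.* By Lemma 4.1 and coherence, the prescribed values define a linear map $\lambda$ on $Q_n$. By (2.4), $\partial\lambda=\rho$. By (3.1) and (4.3),
$$\lambda[x,\tau_{u|v}]=\delta_v(\rho x)$$
whenever $x\in V_n$ involves only letters of $u$.

We now check (3.2), following [CM, K3] and omitting $\rho$ from the notation.

In the first four rows of type (i), $x$ and $y$ involve only a three-letter word $u$, and $z=\tau_{u|d}$. Apply (4.1) to $q=\lambda[x,y]$. This gives
$$[\delta_dx,y]+[x,\delta_dy]=[\lambda[x,y],z],$$
which is (3.2).

In the last two rows, $x$ and $y$ act on $X_u$ and $X_v$ respectively, and $z=\tau_{u|v}$. Expand $t_{x\boxtimes y}$ using the two factorisations $(x\boxtimes1)(1\boxtimes y)=(1\boxtimes y)(x\boxtimes1)$. This gives $[x,\delta_uy]=[y,\delta_vx]$, which is (3.2).

In types (ii) and (iii), (3.2) holds because elements on disjoint letters commute. So Proposition 3.2 gives $\kappa$.

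Finally, $a\mapsto\kappa(a)^w$ and $a\mapsto\kappa(a^w)$ are bimodule maps on $I_n$. They agree on $Q_n$ by (3.1) and Lemma 4.1, so they are equal. ∎

### The algebras $B_n$

Give $F_n\oplus E_n^{-1}$ the associative product
$$(a,x)(b,y)=\big(ab,\ \rho(a)y+x\rho(b)+x\,\partial y\big).$$
For $a\in I_n$ we have $(a,-\kappa a)(b,y)=(ab,-\kappa(ab))$, and similarly on the other side. So the elements $(a,-\kappa a)$ form an ideal. Let $B_n$ be the quotient.

This ideal meets $E_n^{-1}$ trivially, so there is an exact sequence
$$0\to E_n^{-1}\to B_n\to U_n\to0. \tag{4.4}$$
The formula $p(a,x)=\rho(a)+\partial x$ defines an algebra map $p:B_n\to E_n^0$. For $b\in B_n$ and $x\in E_n^{-1}$,
$$p(x)=\partial x,\qquad bx=p(b)x,\qquad xb=x\,p(b). \tag{4.5}$$

By Lemma 4.2, substitutions act on the algebras $B_n$, compatibly with $p$ and (4.4). Elements substituted into disjoint sets of letters commute, as one checks on the generators $\tau_{ij}$ and $E_n^{-1}$.

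The next lemma says that homotopy components are commutators in these algebras.

**Lemma 4.3.** *Let $b\in B_n$, and let $w=(w_1,\dots,w_n)$ be disjoint words with $w_i=u=a_1\cdots a_k$. Let $w'$ be obtained from $w$ by replacing $u$ with a rearrangement $u'$. Let $c_0\in B_k$ and $c=c_0^{a_1,\dots,a_k}$. Let $f:X_u\to X_{u'}$ be the component of $p(c_0)$ followed by the symmetry. Then, in $B_N$,*
$$p(b)_{1\boxtimes\cdots\boxtimes f\boxtimes\cdots\boxtimes1}=c\,b^w-b^{w'}c.$$

*Proof.* As functions of $b$, both sides satisfy $\theta(bb')=\theta(b)\,b'^{\,w}+b^{w'}\theta(b')$. For the left side this follows from (2.2) and (4.5). So it suffices to take $b$ to be a generator.

If $b\in E_n^{-1}$, the formula is (2.3). If $b=\tau_{jm}$ with $i\notin\{j,m\}$, both sides vanish.

Let $b=\tau_{ij}$ and $v=w_j$. Since $\delta_v$ kills symmetries, we must show
$$\delta_v(p(c))=[c,\tau_{u|v}].$$
Both sides are derivations in $c_0$, so we may take $c_0$ to be a generator too. For $c_0\in E_k^{-1}$ the identity is (4.1). For $c=\tau_{ee'}$ with $e,e'\in u$, both sides equal $\sum_{d\in v}\mathcal L^{e,e',d}$, by (4.3) and (3.1). ∎

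**Proposition 4.4.** *Let $\Phi$ be an associator. Let $\hat\alpha\in1+hB_3[[h]]$ and $\hat R\in1+hB_2[[h]]$ be lifts along (4.4) of $\Phi(h\tau_{12},h\tau_{23})$ and $e^{h\tau_{12}/2}$. Suppose $\hat\alpha^w=1$ whenever one of the three words is empty. Then*
$$\alpha=p(\hat\alpha),\quad R=p(\hat R),\quad\Pi=\mathsf P(\hat\alpha),\quad H_L=\mathsf H_L(\hat\alpha,\hat R),\quad H_R=\mathsf H_R(\hat\alpha,\hat R)$$
*is a braided monoidal structure on $\mathbf C[[h]]$.*

*Proof.* Since $\Phi$ is an associator, $\Pi,H_L,H_R$ map to zero in $U_n[[h]]$. By (4.4) they lie in $E_n^{-1}[[h]]$. By (4.5) they have the required boundaries. The unit axioms follow from the hypothesis on empty words.

Consider a polytope axiom in $N$ variables. Lift the edges $(\alpha^w)^{\pm1}$ and $\sigma^w$ to the units $(\hat\alpha^w)^{\pm1}$ and $\hat R^w$ of $B_N[[h]]$. Lift a path $P$ to the product $\hat P$ of the lifts of its edges. We claim:

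> A face with source path $P$ and target path $P'$ has value $\hat P-\hat P'$.

For instances of $\Pi,H_L,H_R$, this is their definition followed by a substitution. For their inverses it follows from
$$-\hat P^{-1}(\hat P-\hat P')\hat P'^{-1}=\hat P^{-1}-\hat P'^{-1}.$$
For (F2) it is Lemma 4.3, which is bilinear in $b$ and $c_0$ and so extends to power series. For (F3), $\hat P=\hat P'$.

The claim is preserved by reversal. By (4.5) it is also preserved by whiskering. So a pasting that passes through the paths $P_0,\dots,P_m$ has value
$$\sum_{j=1}^m(\hat P_{j-1}-\hat P_j)=\hat P_0-\hat P_m.$$
The two sides of each axiom are therefore equal in $B_N[[h]]$. By (4.4) they are equal in $E_N^{-1}[[h]]$. ∎

The simplest lifts are $\hat\alpha=\Phi(h\tau_{12},h\tau_{23})$ and $\hat R=e^{h\tau_{12}/2}$. They give an explicit recipe. Expand (2.5) in the free algebra and write each coefficient, in any way, in terms of the generators of $I_n$. Then replace $q_{ij|k}$ by $\mathcal L^{i,j,k}$, disjoint commutators by $0$, and the remaining $\tau_{ij}$ by $t^{i,j}$. For example,
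$$H_L=\tfrac{h^2}{24}\big(2\mathcal L+\mathcal L^{2,3,1}\big)+O(h^3),$$
which recovers the hexagonator of [K1].

## 5. Integrating a general first-order deformation

### 5.1. The first-order axioms

Put $r'=l^{3,1,2}$, so that $l=r'^{\,2,3,1}$. For $x\in E_3^{-1}$ define
$$\begin{aligned}
C(x)&=x^{12,3,4}+x^{1,2,4}-x^{1,23,4}-x^{2,3,4},\\
\Delta(x)&=x^{1,2,34}-x^{1,2,3}-x^{1,2,4},\\
e(x)&=S-x+x^{2,1,3},\\
dx&=x^{2,3,4}+x^{1,23,4}+x^{1,2,3}-x^{1,2,34}-x^{12,3,4}.
\end{aligned}$$
For symmetric $t$, the conditions for a braided monoidal structure modulo $h^2$ are:
$$\partial r=\partial r'=t^{12,3}-t^{1,3}-t^{2,3}\qquad\text{(boundaries)}, \tag{5.1}$$
$$C(r)=C(r')=0\qquad\text{(tetrahedra)}, \tag{5.2}$$
$$\Delta(r)=\Delta(r')^{3,4,1,2}\qquad\text{(hexahedron)}, \tag{5.3}$$
$$e(r)+e(r')^{2,3,1}=0\qquad\text{(Breen polytope)}. \tag{5.4}$$

Recall that $\mu=\frac12(r+r')$, and put $\nu=\frac12(r-r')$.

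**Lemma 5.1.**

(a) *We have $C(\mu)=0$, $\ \Delta(\mu)=\Delta(\mu)^{3,4,1,2}$ and $S=\mu-\mu^{2,1,3}$.*

(b) *There is a normalised $a\in E_3^{-1}$ with $\partial a=0$, $\ da=0$ and $a+a^{3,1,2}-a^{1,3,2}=-\nu$.*

*Proof.* (a) The first two equations follow from (5.2) and (5.3).

By (2.4), $e(x)$ is skew in the letters $1,2$. By (5.4), $e(r)$ is also skew in $2,3$. So $e(r)$ is totally skew, and in particular cyclically invariant. Now (5.4) gives $e(r')=-e(r)$. Hence $e(\mu)=0$.

(b) From (5.1)–(5.3) we get
$$\partial\nu=0,\qquad C(\nu)=0,\qquad\Delta(\nu)^{3,4,1,2}=-\Delta(\nu).$$
The element $\omega=\nu-\nu^{2,1,3}=e(\mu)-e(r)$ is totally skew. Put
$$a=-\tfrac12(\nu+\nu^{2,3,1})+\tfrac13\omega.$$
It is closed and normalised, and
$$a+a^{3,1,2}-a^{1,3,2}=-\nu-\tfrac12(\omega^{2,3,1}+\omega^{3,1,2})+\omega=-\nu.$$
Using $C(\nu)=0$ we find
$$d\nu=-\Delta(\nu),\qquad d(\nu^{2,3,1})=-\Delta(\nu)^{3,4,1,2}=\Delta(\nu).$$

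It remains to show that $d\omega=0$. Since $\partial\nu=0$, (2.3) shows that $\nu$ is natural. So $\nu^w$ does not depend on the order of the letters within each word. Therefore
$$0=C(\nu)-C(\nu)^{1,3,2,4}+C(\nu)^{3,1,2,4}=\omega^{12,3,4}-\omega^{1,3,4}-\omega^{2,3,4}.$$
Being totally skew, $\omega$ is then additive in each slot. This gives $d\omega=0$. ∎

### 5.2. Strictification

Let $\mathbf W$ have as objects the finite lists $Y$ of objects of $\mathbf C$. Write $|Y|$ for the tensor product of the entries, and put $\mathbf W(Y,Y')=\mathbf C(|Y|,|Y'|)$. Under concatenation, $\mathbf W$ is a symmetric strict monoidal cochain 2-category. Pullback along $|\cdot|$ embeds $E_n(\mathbf C)$ in $E_n(\mathbf W)$, compatibly with substitutions.

**Lemma 5.2.** *If $x\in E_n^{-1}(\mathbf W)$ and $\partial x\in E_n^0(\mathbf C)$, then $x\in E_n^{-1}(\mathbf C)$.*

*Proof.* Let $Y,Y'$ be $n$-tuples of lists with $|Y_i|=|Y_i'|$ for all $i$. The identity morphisms of $\mathbf C$ define $f:Y\to Y'$. A pulled-back transformation has zero homotopy component at $f$. So (2.3) gives $0=(\partial x)_f=x_Y-x_{Y'}$. ∎

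**Lemma 5.3.** *There is a normalised $M\in E_2^{-1}(\mathbf W)$ with $M=M^{2,1}$ and $M^{12,3}-M^{1,3}-M^{2,3}=\mu$.*

*Proof.* For disjoint words $u=a_1\cdots a_k$ and $v$, define elements of $E_N^{-1}(\mathbf C)$ by
$$m(u;v)=\sum_{j=2}^k\mu^{a_1\cdots a_{j-1},\,a_j,\,v},\qquad M(u,v)=m(u;v)+\sum_{a\in u}m(v;a).$$
Induction on the length of $u'$, using normalisation and $C(\mu)=0$, gives
$$m(uu';v)=m(u;v)+m(u';v)+\mu^{u,u',v}. \tag{5.5}$$
Hence
$$M(uu',v)=M(u,v)+M(u',v)+\mu^{u,u',v}. \tag{5.6}$$

Fix $v,v'$ and put
$$G(u)=M(u,vv')-M(u,v)-M(u,v')-\mu^{v,v',u}.$$
By (5.6) and Lemma 5.1(a),
$$G(uu')-G(u)-G(u')=\Delta(\mu)^{u,u',v,v'}-\Delta(\mu)^{v,v',u,u'}=0.$$
By (5.5), $G$ vanishes on single letters. So $G=0$.

Thus $M(u,v)$ and $M(v,u)$ satisfy the same recursions in both variables. Both vanish if a word is empty or if both words are single letters. So they are equal.

For lists $Y,Y'$ of lengths $k,k'$, let $M_{Y,Y'}$ be the component of $M\big(1\cdots k,\,(k+1)\cdots(k+k')\big)$ at their entries. The required identities are the symmetry just proved and (5.6). ∎

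**Lemma 5.4.** *The infinitesimal 2-braiding $\tilde t=t-\partial M$ on $\mathbf W$ is strict and totally symmetric. If $\mathrm{Ob}=0$, it is coherent.*

*Proof.* It is symmetric and strict by Lemma 5.3 and (5.1). By (2.3) and Lemma 5.1(a),
$$\tilde S=S-(M^{12,3}-M^{21,3})=S-(\mu-\mu^{2,1,3})=0.$$

At a pair of one-element lists, $M$ vanishes, so $\tilde t$ and $t$ have the same component. Hence at a triple of one-element lists, (2.3) gives
$$\tilde{\mathcal L}=\mathcal L-[t^{1,2},M^{12,3}]=\mathcal L-[t^{1,2},\mu]=L.$$

By Lemma 4.1, $\tilde{\mathcal L}$ is symmetric in its first two slots and additive in each slot. So $\tilde{\mathcal L}^{1,2,3}+\tilde{\mathcal L}^{2,3,1}+\tilde{\mathcal L}^{1,3,2}$ is additive in each slot, and it equals $\frac12\mathrm{Ob}$ on one-element lists. Every list is a tensor product of one-element lists, so the claim follows. ∎

### 5.3. Proof of (2) ⇒ (3) in Theorem A

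Assume $\mathrm{Ob}=0$. Form the algebras $B_n$ of §4 for $(\mathbf W,\tilde t)$, and put $\hat t=\tau_{12}+M\in B_2$. Then
$$p(\hat t)=t,\qquad\hat t^{2,1}=\hat t,\qquad\hat t^{1,\emptyset}=0,\qquad\hat t^{12,3}-\hat t^{1,3}-\hat t^{2,3}=\mu.$$
With $a$ as in Lemma 5.1(b), set
$$\hat\alpha=\Phi(h\hat t^{1,2},h\hat t^{2,3})+\tfrac h2a,\qquad\hat R=e^{h\hat t/2}.$$
These satisfy the hypotheses of Proposition 4.4, because $\Phi(x,0)=\Phi(0,y)=1$ and $a$ is normalised. We obtain a braided monoidal structure on $\mathbf W[[h]]$.

Since $\partial a=0$, this structure has $\alpha=\Phi(ht^{1,2},ht^{2,3})$ and $R=e^{ht/2}$. Both are pulled back from $\mathbf C$. By Lemma 5.2, so are $\Pi,H_L,H_R$. Evaluating the polytope axioms at one-element lists shows that they hold on $\mathbf C[[h]]$. The unit axioms descend because $|\emptyset|=\mathbf 1$.

Finally, Lemma 5.1(b) gives, modulo $h^2$,
$$\begin{aligned}
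\Pi&\equiv\tfrac h2\,da=0,\\
H_R&\equiv\tfrac h2\big(\mu-a^{3,1,2}-a+a^{1,3,2}\big)=\tfrac h2(\mu+\nu)=\tfrac h2r,\\
H_L&\equiv\tfrac h2\big(\mu^{2,3,1}+a^{2,3,1}+a-a^{2,1,3}\big)=\tfrac h2(\mu-\nu)^{2,3,1}=\tfrac h2l.
\end{aligned}$$
So the structure extends the given first-order deformation. ∎

## 6. The obstruction is necessary

The implication (3) ⇒ (1) holds because associators exist. The following argument completes the proof of Theorem A.

**Proof of (1) ⇒ (2).** Take any extension modulo $h^3$, and write
$$R=1+\tfrac h2t+h^2s,\qquad H_L=\tfrac h2l+h^2l_2,\qquad H_R=\tfrac h2r+h^2r_2.$$
Every 2-cell in (2.6) is $O(h)$, and $\alpha=1+O(h^2)$. So $\alpha$ may be replaced by $1$ in that equation.

By (2.1), $t_{\gamma t\boxtimes1}=St^{1,2}+\mathcal L$. Put
$$\Lambda(x)=\mathcal L+(S+x^{2,1,3})\,t^{1,2}-t^{1,2}x.$$
Using the symmetry of $t$, the coefficient of $h^2$ in (2.6) reads
$$\big(l_2^{1,3,2}-l_2+s_{1\boxtimes\gamma}\big)+\big(r_2^{2,1,3}-r_2+s_{\gamma\boxtimes1}\big)+\tfrac14\big(\Lambda(r)+\Lambda(r')^{2,3,1}\big)=0.$$
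The first bracket is skew in $2,3$, and the second is skew in $1,2$. For the terms involving $s$, this follows from $\gamma\gamma=1$, as in (2.4).

Sum the equation over $\mathfrak S_3$. The first two brackets disappear. Since $\Lambda$ is affine, we conclude that the symmetrisation of $\Lambda(\mu)$ vanishes. By Lemma 5.1(a), $\Lambda(\mu)=\mathcal L-[t^{1,2},\mu]=L$. Hence $\mathrm{Ob}=0$. ∎

**Example 6.1.** Let $A_n^0$ be the polynomial algebra on variables $x_{ij}$, indexed by the two-element subsets of $\{1,\dots,n\}$. Let $A_n^{-1}$ be the free $A_n^0$-module on symbols $c_{ijk}$, indexed by the three-element subsets. With zero differential, $A_n$ is a commutative 2-algebra.

Let $\mathbf C$ have objects $n\in\mathbb N$, endomorphism algebras $A_n\rtimes\mathfrak S_n$, and no other nonzero morphisms. The tensor product is juxtaposition, and $\gamma$ is the block transposition.

Put $t_{m,n}=\sum_{i\le m<j}x_{ij}$. Define $t_{f\boxtimes g}$ to be the derivation that kills permutations and sends $x_{ij}$ to $\sum_kc_{ijk}$. Here $i,j$ lie in one of the two blocks, and $k$ runs over the other. This is well defined because the assignment is $\mathfrak S_m\times\mathfrak S_n$-equivariant.

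The differential is zero and $t_{m,n}$ commutes with every $f\otimes g$, so (2.1) holds. Checking on generators shows that $t$ is strict and totally symmetric. At the objects $(1,1,1)$ we have $\mathrm{Ob}=6c_{123}\ne0$. So $(t,0,0)$ has no second-order extension.

## 7. Proof of Corollary C

**(1)** A strict $t$ is normalised. If $S=0$, then $(t,0,0)$ satisfies (5.1)–(5.4). By Lemma 4.1,
$$\mathrm{Ob}=2\big(\mathcal L^{1,2,3}+\mathcal L^{2,3,1}+\mathcal L^{1,3,2}\big).$$
Apply Theorem A.

**(2)** Let $t$ be strict and symmetric. By (2.4), $S$ is closed and skew in $1,2$. It is additive in each slot, by (4.2) and the hexagon identities for $\gamma$. In particular it is normalised. Hence $r=r'=\frac12S$ satisfies (5.1)–(5.4).

The term $[t^{1,2},S]$ is skew in $1,2$. So $\mathrm{Ob}$ is the symmetrisation of $\mathcal L$, which vanishes when $t$ is coherent. Apply Theorem A.

**(3)** Kemp [K4] proves that this infinitesimal 2-braiding, on the homotopy 2-category of representations, is strict, totally symmetric and coherent. Apply (1).

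**(4)** The element $t=\partial T$ is strict and symmetric. By (2.3), $S=T^{12,3}-T^{21,3}=0$.

Make $B'_n=\mathbb K\oplus E_n^{-1}$ a unital algebra with $xy=x\,\partial y$ for $x,y\in E_n^{-1}$. By (2.3), in $B_3'$ we have
$$\mathcal L=[t^{1,2},T^{12,3}]=[T^{1,2},T^{1,3}+T^{2,3}].$$
Hence $t$ is coherent. Take the structure of Proposition 4.4 with the simplest lifts.

Let $\epsilon:F_n\to B_n'$ be the algebra map with $\epsilon(\tau_{ij})=T^{i,j}$. Its restriction to $I_n$ is a bimodule map into $E_n^{-1}$ that agrees with $\kappa$ on $Q_n$. So this restriction equals $\kappa$. Also, $\epsilon$ commutes with substitutions. Therefore $H_L$ and $H_R$ are given by (2.5), evaluated in $B_3'[[h]]$ at the lifts
$$\hat\alpha=\Phi(hT^{1,2},hT^{2,3}),\qquad\hat R=e^{hT/2}.$$
With $\gamma$ omitted, the proposed syllepsis is
$$\Sigma=e^{hT/2}-e^{-hT/2}=\hat R-(\hat R^{2,1})^{-1}.$$
It has the required boundary $R-(R^{2,1})^{-1}$, and it is again the difference of the lifts of its source and target.

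The two factorisation axioms and the symmetry axiom [K1, §3.1] equate pastings with the same source and target paths. Their faces are instances of $\Sigma$, hexagonators, their inverses and reverses, and cancellations. The telescoping argument of Proposition 4.4, applied in $B'_N[[h]]$, proves all three. ∎
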